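\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,mathtools}
\usepackage[normalem]{ulem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\Cont}{\mathscr{C}}
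\newcommand{\Unit}{\mathbf{1}}
\newcommand{\Her}{\mathrm{H}}
\newcommand{\bd}{\mathrm{bd}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\dist}{\mathrm{d}}
\DeclareMathOperator{\spec}{spec}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert_\infty}
\newcommand{\set}[2]{\{\,#1 \mid #2\,\}}
\newcommand{\gen}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\Sus}{\textit{Su}$^*$}
\newcommand{\neu}[1]{\uline{#1}}

\title{Universal Continuous Calculus for Infinite Families\\ in \Sus-Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By a theorem of Schötz, finitely many commuting Hermitian elements of a \Sus-algebra have a universal continuous calculus. Here the same question is answered for arbitrary families $(a_i)_{i\in I}$. A continuous calculus always exists, and a universal one exists whenever at most countably many $a_i$ are unbounded. The exact criterion is the following: a family has a universal calculus in every \Sus-algebra containing the one that it generates if and only if its spectrum is all of $\RR^I$ or every proper closed ideal of the generated algebra is annihilated by a character. In particular, Schötz's theorem holds for an index set $I$ precisely when $I$ is countable. The \Sus-algebras in which all commuting families have a universal calculus are also determined.
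\end{abstract}

\section{Introduction}

All $^*$-algebras in this article are complex, associative and unital. A \Sus-algebra \cite{SchOrder} is an Archimedean ordered $^*$-algebra that is complete in its uniform metric and in which every element $b\ge\Unit$ is invertible. This class contains the $C^*$-algebras, the algebra of all continuous functions on any topological space, and certain algebras of unbounded operators.

A continuous calculus for commuting Hermitian elements $a_1,\dots,a_N$ is a positive unital $^*$-homomorphism that sends the coordinate functions to $a_1,\dots,a_N$. Its domain is an algebra of continuous functions on a closed subset of $\RR^N$, and has to contain \emph{all} bounded ones. The main theorem of Schötz \cite[Thm.~5.11]{Sch} states that in a \Sus-algebra there is a universal such calculus, through which all others factor, and that it is an order embedding into the bicommutant of $a_1,\dots,a_N$. The definitions make sense without change for a family $a=(a_i)_{i\in I}$ and closed subsets of $\RR^I$. So one can ask for which families the theorem remains true.

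The closest earlier results also concern finite tuples. Buskes, de Pagter and van Rooij \cite{BPR} constructed a calculus of polynomially bounded functions for uniformly complete unital $f$-algebras. Muñoz-Lahoz \cite{ML} has recently characterized the finite tuples in Archimedean lattice-ordered algebras that admit this calculus. He also identified the free uniformly complete $f$-algebras on finitely many generators. For infinitely many generators these are obtained in \cite{ML} as abstract completions, like the free uniformly complete vector lattices in \cite{EG}. Closure under composition with continuous functions on $\RR^\NN$ appears as an additional axiom in the classical work \cite{Isb,HIJ}.

The infinite case is not a limit of the finite one. For instance, the bounded continuous function
\[
 (x_0,x_1,x_2,\dots)\mapsto\sum_{k=1}^\infty\max\{1-\abs{x_0-k},0\}\,\sin x_k
\]
has uniform distance at least $1$ from every function of finitely many coordinates. Moreover, the construction in \cite{Sch} rests on the proper function $1+x_1^2+\dots+x_N^2$ and on Tietze's theorem. The first has no counterpart if $I$ is infinite, and the second fails if $I$ is uncountable.

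Nevertheless, Theorem~\ref{thm:exist} shows that every commuting Hermitian family in a \Sus-algebra has a continuous calculus. The main result consists of Theorem~\ref{thm:main} and its converse, Theorem~\ref{thm:exact}. Call a commutative \Sus-algebra spatial if each of its proper closed ideals is annihilated by a character, and let $\B$ be the \Sus-algebra generated by $a$. Then \emph{$a$ has a universal calculus in every \Sus-algebra containing $\B$ if and only if $\B$ is spatial or $\spec(a)=\RR^I$}. The algebra $\B$ is spatial as soon as at most countably many $a_i$ are unbounded. Hence the theorem of \cite{Sch} extends to all countable families, whereas it fails for every uncountable index set. The positive results only require the surrounding ordered $^*$-algebra to be Archimedean, and this assumption cannot be dropped.

Several tools are borrowed. The truncation arguments and the extension by fractions follow \cite{Sch}. Lemma~\ref{lem:baire} is a variant of the Henriksen--Johnson representation \cite{HJ}, see also \cite{SchRings}. Uniformly closed ideals were studied in \cite{Plank,NP}, and the facts about them in Section~\ref{sec:functions} are of a standard kind. The tree argument for the Stone--Weierstraß Theorem~\ref{thm:SW} is modelled on the treatment of complete metric spaces by Ginsburg and Isbell \cite{GI}. That theorem is also related to the pointfree theory of relative uniform completions of Ball and Hager \cite{BH}. Their theory is not used here, and no detailed comparison with it is attempted.

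Sections~\ref{sec:prelim} and~\ref{sec:def} contain the preliminaries and the definitions. Section~\ref{sec:functions} deals with algebras of continuous functions. The calculi are constructed in Section~\ref{sec:con}, and Section~\ref{sec:obs} proves that the hypothesis of the construction is necessary. The last Section~\ref{sec:rep} determines the \Sus-algebras in which all commuting families have a universal calculus, and derives a representation theorem over closed subsets of $\RR^\NN$.

\section{Preliminaries}\label{sec:prelim}

The notation is that of \cite{Sch}. An \neu{ordered $^*$-algebra} is a $^*$-algebra $\A$ with a translation-invariant partial order on its Hermitian part $\A_\Her$ such that $\Unit\ge0$ and $d^*bd\ge0$ for all $b\ge0$ and $d\in\A$. The algebra $\{0\}$ is allowed. One calls $\A$ \neu{Archimedean} if $b\le0$ whenever there is $c\ge0$ with $b\le\epsilon c$ for all $\epsilon>0$. In this case put
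\[
 \norm{b}\coloneqq\inf\set{\lambda\ge0}{b^*b\le\lambda^2\Unit}\in[0,\infty],
 \qquad \A^\bd\coloneqq\set{b\in\A}{\norm b<\infty}.
\]
The elements of $\A^\bd$ are called bounded. Topological notions in $\A$ refer to the metric $\min\{\norm{b-c},1\}$. A Hermitian $b$ is \neu{coercive} if $b\ge\epsilon\Unit$ for some $\epsilon>0$. A \neu{\Sus-algebra} is a complete Archimedean ordered $^*$-algebra whose coercive elements are invertible. A $^*$-subalgebra is \neu{intermediate} if it contains $\A^\bd$. A \neu{morphism} is a positive unital $^*$-homomorphism, and a \neu{character} is a unital $^*$-homomorphism to $\CC$. An injective morphism $\Phi$ is an \neu{order embedding} if $\Phi(b)\ge0$ implies $b\ge0$. An ideal is proper if it does not contain $\Unit$.

The following basic facts can be found in \cite[Sec.~2 and Prop.~3.2]{Sch}. In an Archimedean ordered $^*$-algebra, $\norm{\cdot}$ is a $C^*$-norm on $\A^\bd$, and a Hermitian $b$ satisfies $\norm b\le\lambda$ if and only if $-\lambda\Unit\le b\le\lambda\Unit$. Inverses of coercive elements are positive and bounded. Morphisms do not increase $\norm{\cdot}$ and so are continuous. If $\A$ is a \Sus-algebra, then $\A^\bd$ is a $C^*$-algebra with its usual order, and every intermediate $^*$-subalgebra is an order convex \Sus-algebra. The continuous complex functions $\Cont(X)$ on a topological space $X$ form a \Sus-algebra. Its intermediate $^*$-subalgebras are therefore stable under absolute values, under square roots of positive functions, and under $f\mapsto f_\pm\coloneqq\max\{\pm f,0\}$ for real $f$.

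A \neu{\Sus-subalgebra} of an Archimedean ordered $^*$-algebra is a unital $^*$-subalgebra that is a \Sus-algebra in the inherited order. Inside a \Sus-algebra, this means that it is closed and contains the inverses of its coercive elements. Intersections of \Sus-subalgebras are again \Sus-subalgebras.

\begin{lemma}\label{lem:sub}
Let $\A$ be an Archimedean ordered $^*$-algebra and $\B$ a \Sus-algebra.
\begin{enumerate}
\item If $\Phi,\Psi\colon\B\to\A$ are morphisms, then $\set{b\in\B}{\Phi(b)=\Psi(b)}$ is a \Sus-subalgebra of $\B$. So is the preimage under $\Phi$ of any \Sus-subalgebra of $\A$.
\item If $\B$ is a \Sus-subalgebra of $\A$, then so is $\B\cap S'$, where $S'$ is the commutant of a $^*$-stable set $S\subseteq\A$.
\end{enumerate}
\end{lemma}
\begin{proof}
All these sets are unital $^*$-subalgebras containing the inverses of their coercive elements. Those in the first part are closed by continuity. For the second part it suffices, after taking real and imaginary parts, to consider Hermitian elements $b_n\to b$ that commute with a Hermitian $c$. Given $\epsilon>0$, choose $d=b-b_n$ with $\norm d\le\epsilon$. Expanding $(d\pm\mathrm i\epsilon c)^*(d\pm\mathrm i\epsilon c)\ge0$ gives $\mp\mathrm i(bc-cb)\le\epsilon(\Unit+c^2)$. Thus $bc=cb$, as $\A$ is Archimedean.
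\end{proof}

For a set $I$, the space $\RR^I$ carries the product topology, and $\pr_i$ denotes the $i$-th coordinate function on $\RR^I$ or on a subset. For $x\in\RR^I$ and finite $F\subseteq I$ write
\[
 \delta_{x,F}\coloneqq\sum\nolimits_{i\in F}(\pr_i-x_i\Unit)^2 .
\]
The sets $\{\delta_{x,F}<\epsilon\}$ form a neighbourhood base of $x$. A function on $\RR^I$ \neu{depends only on} $J\subseteq I$ if it factors through $x\mapsto x|_J$, and a subset does so if its indicator function does. Three classical results will be needed:
\begin{itemize}
\item[(T1)] Every continuous function $\RR^I\to\CC$ depends only on a countable subset of $I$. Every collection of pairwise disjoint non-empty open subsets of $\RR^I$ is countable. See \cite{RS}.
\item[(T2)] If $I$ is uncountable, then $\RR^I$ is not normal \cite{Stone}.
\item[(T3)] Let $X\subseteq\RR^I$ be closed. Suppose that for any two disjoint closed subsets of $X$ some continuous function on $\RR^I$ is $0$ on the first and $1$ on the second. Then every element of $\Cont(X)^\bd$ extends to an element of $\Cont(\RR^I)^\bd$. This is Urysohn's extension theorem \cite[1.17]{GJ}.
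\end{itemize}

\section{Calculi for Families -- Definitions}\label{sec:def}

The first definition is the one of \cite{Sch}, with an arbitrary index set.

\begin{definition}
Let $a=(a_i)_{i\in I}$ be a family of Hermitian elements of an ordered $^*$-algebra $\A$. A \neu{continuous calculus} for $a$ is a triple $(X,\I,\Phi)$, where $X\subseteq\RR^I$ is closed, $\I$ is an intermediate $^*$-subalgebra of $\Cont(X)$ containing all $\pr_i$, and $\Phi\colon\I\to\A$ is a morphism with $\Phi(\pr_i)=a_i$ for all $i\in I$.

A calculus $(Y,\J,\Psi)$ \neu{factors through} $(X,\I,\Phi)$ if $X\subseteq Y$ and if $f|_X\in\I$ and $\Phi(f|_X)=\Psi(f)$ for all $f\in\J$. A calculus for $a$ is \neu{universal} if all calculi for $a$ factor through it.
\end{definition}

There is at most one universal calculus for $a$. For closed $X\subseteq\RR^I$, let $\Pol(X)$ be the set of all products $gq$, where $g\in\Cont(X)^\bd$ and $q$ is a finite product of functions $\Unit+\pr_i^2$. These are the continuous functions that are dominated by a polynomial in finitely many coordinates. They form the smallest intermediate $^*$-subalgebra of $\Cont(X)$ containing all $\pr_i$. For $J\subseteq I$, we identify $\Pol(\RR^J)$ with the functions in $\Pol(\RR^I)$ that depend only on $J$.

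\begin{definition}
A family $a=(a_i)_{i\in I}$ of Hermitian elements of an Archimedean ordered $^*$-algebra is \neu{admissible} if its members commute pairwise and lie in a common \Sus-subalgebra. The smallest such \Sus-subalgebra is denoted by $\gen a$ and is said to be \neu{generated} by $a$. The \neu{spectrum} of $a$ is
\[
 \spec(a)\coloneqq\Big\{\,x\in\RR^I\;\Big|\;\sum\nolimits_{i\in F}(a_i-x_i\Unit)^2\text{ is coercive for no finite }F\subseteq I\,\Big\}.
\]
\end{definition}

In a \Sus-algebra, every commuting Hermitian family is admissible. By Lemma~\ref{lem:sub}, $\gen a$ lies in the bicommutant $\set{a_i}{i\in I}''$, so it is commutative.

\begin{definition}
A commutative \Sus-algebra is \neu{spatial} if each of its proper closed ideals is contained in the kernel of a character.
\end{definition}

\section{\texorpdfstring{\Sus}{Su*}-Algebras of Continuous Functions}\label{sec:functions}

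The following Stone--Weierstraß theorem replaces the use of a proper function. For finite $I$ it corresponds to \cite[Prop.~4.9]{BPR}.

\begin{theorem}\label{thm:SW}
For every set $I$, the \Sus-subalgebra of $\Cont(\RR^I)$ generated by the coordinate functions is $\Pol(\RR^I)$.
\end{theorem}
\begin{proof}
Assume $I\ne\emptyset$ and let $\mathcal S$ be the generated \Sus-subalgebra. Then $\mathcal S\subseteq\Pol(\RR^I)$, and it suffices to show that $\mathcal S$ contains every $f\in\Cont(\RR^I)^\bd$.

First, $\mathcal S$ allows infinite gluing. The functions $\tau_k(t)\coloneqq\max\{1-\abs{t-k},0\}$, $k\in\ZZ$, form a partition of unity on $\RR$. Let $u\in\mathcal S$ be real. Then $(\Unit+u^2)^{-1}$ and $u(\Unit+u^2)^{-1}$ lie in $\mathcal S$, so the classical Stone--Weierstraß theorem on $\RR\cup\{\infty\}$ gives $\tau_k\circ u\in\mathcal S$. We claim that
\begin{equation}\label{eq:glue}
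 g\coloneqq\sum\nolimits_{k\in\ZZ}(\tau_k\circ u)\,g_k\in\mathcal S
 \quad\text{and}\quad\norm g\le M
\end{equation}
whenever $g_k\in\mathcal S$ and $\norm{g_k}\le M<\infty$ for all $k$. The sum is locally finite and the bound is clear. The partial sum over $\abs k\le n$ equals $g$ where $\abs u\le n$, and differs from $g$ by at most $M$ elsewhere. After multiplication by $(\Unit+u^2)^{-1}$ the partial sums therefore converge uniformly. So $(\Unit+u^2)^{-1}g\in\mathcal S$, and hence $g\in\mathcal S$.

Now fix $f\in\Cont(\RR^I)^\bd$ and $\epsilon>0$. By (T1), $f$ depends only on a non-empty countable set $J$. Let $u_1,u_2,\dots$ enumerate the functions $m\,\pr_j$ with $m\in\NN$ and $j\in J$. For a finite sequence of integers $s=(k_1,\dots,k_n)$, possibly empty, put
\[
 C_s\coloneqq\set{x\in\RR^I}{\abs{u_\ell(x)-k_\ell}\le1\text{ for }\ell=1,\dots,n}.
\]
Call $s$ good if there is $g\in\mathcal S$ with $\norm g\le\norm f$ and $\abs{f-g}\le\epsilon$ on $C_s$. If all extensions $(s,k)$, $k\in\ZZ$, are good, with witnesses $g_k$, then $s$ is good. Indeed, \eqref{eq:glue} with $u=u_{n+1}$ provides a witness, because $x\in C_s$ and $\tau_k(u_{n+1}(x))\neq0$ imply $x\in C_{(s,k)}$.

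Suppose that the empty sequence is not good. Then one can choose $k_1,k_2,\dots$ recursively so that no $s_n\coloneqq(k_1,\dots,k_n)$ is good. The sets $C_{s_n}$ decrease, and they are non-empty since otherwise $g=0$ would be a witness. For each $j\in J$ the diameter of $\pr_j(C_{s_n})$ tends to $0$, so the closures of these sets meet in a single point $x_j\in\RR$. Put $x_i\coloneqq0$ for $i\notin J$. As $f$ is continuous at $x$ and depends only on $J$, one has $\abs{f-f(x)}\le\epsilon$ on $C_{s_n}$ for large $n$. The constant function $f(x)\Unit$ then shows that $s_n$ is good, a contradiction.

So $f$ has distance at most $\epsilon$ from $\mathcal S$. As $\mathcal S$ is closed, $f\in\mathcal S$.
\end{proof}

For the rest of this section, $\I$ is an intermediate $^*$-subalgebra of $\Cont(X)$ for a topological space $X$.

\begin{lemma}\label{lem:solid}
Let $\V$ be a closed ideal of $\I$. If $f\in\I$, $g\in\V$ and $\abs f^m\le\abs g$ for some $m\in\NN$, then $f\in\V$. In particular, $\V$ is stable under the involution and under absolute values.
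\end{lemma}
\begin{proof}
For $\epsilon>0$, the function $fg^*g(\epsilon\Unit+g^*g)^{-1}$ lies in $\V$. It differs from $f$ pointwise by $\epsilon\abs f/(\epsilon+\abs g^2)$, which is at most $\max\{\eta,\epsilon\eta^{1-2m}\}$ for every $\eta>0$. So it converges uniformly to $f$ as $\epsilon\to0$.
\end{proof}

\begin{lemma}\label{lem:hom}
Let $\Psi\colon\I\to\A$ be a unital $^*$-homomorphism to an Archimedean ordered $^*$-algebra.
\begin{enumerate}
\item $\Psi$ is a morphism. If $f$ is real and $\Psi(f)\ge0$, then $\Psi(f_-)=0$. In particular, $\Psi$ is an order embedding if it is injective.
\item If $f$ is real and $\norm{\Psi(f)}\le r<\infty$, then $f$ and $\max\{-r,\min\{f,r\}\}$ have the same image.
\item $\Psi(\V)$ is complete for every closed ideal $\V$ of $\I$, and $\Psi(\I)$ is a \Sus-subalgebra of $\A$.
\end{enumerate}
\end{lemma}
\begin{proof}
Positive functions are squares of real ones, so $\Psi$ is a morphism and $\ker\Psi$ is closed. If $\Psi(f)\ge0$, then $0\le\Psi(f_-^3)=-\Psi(f_-)\Psi(f)\Psi(f_-)\le0$, and Lemma~\ref{lem:solid} gives $f_-\in\ker\Psi$. The second part follows because the truncated function equals $f-(r\Unit-f)_-+(r\Unit+f)_-$.

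For completeness of $\Psi(\V)$ it suffices to consider Hermitian $b_n\in\Psi(\V)$ with $\norm{b_{n+1}-b_n}\le2^{-n}$. By the second part and Lemma~\ref{lem:solid}, there are $f_n\in\V$ with $\Psi(f_n)=b_{n+1}-b_n$ and $\norm{f_n}\le2^{-n}$. Then $b_n\to b_1+\Psi(\sum_nf_n)\in\Psi(\V)$. This applies to $\V=\I$ as well. Finally, if $f$ is real and $\Psi(f)\ge\epsilon\Unit$ with $\epsilon>0$, then $\Psi(f)=\Psi(\max\{f,\epsilon\})$ is invertible in $\Psi(\I)$.
\end{proof}

\begin{proposition}\label{prop:quot}
For every closed ideal $\V$ of $\I$, the quotient $\I/\V$ is a \Sus-algebra when ordered by the image of the positive cone of $\I$. The sum of two closed ideals of $\I$ is closed.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:solid}, a real $f$ satisfies $[f]\ge0$ if and only if $f_-\in\V$. So the order is antisymmetric and $\I/\V$ is an ordered $^*$-algebra. Suppose that $g\ge0$ and $[f]\le\epsilon[g]$ for all $\epsilon>0$. The functions $(f-\epsilon g)_+(\Unit+g)^{-1}$ lie in $\V$ and converge uniformly to $f_+(\Unit+g)^{-1}$ as $\epsilon\to0$, whence $[f]\le0$. Thus $\I/\V$ is Archimedean, and Lemma~\ref{lem:hom} applies to the quotient map $\pi$. It shows that $\I/\V$ is a \Sus-algebra and that $\V+\W=\pi^{-1}(\pi(\W))$ is closed for every closed ideal $\W$.
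\end{proof}

For closed $Z\subseteq\RR^I$, let $\V_Z$ be the closed ideal of all functions in $\Pol(\RR^I)$ that vanish on $Z$. Its set of common zeros is $Z$, because $\RR^I$ is completely regular.

\section{Calculi for Families -- Construction}\label{sec:con}

The construction begins with the polynomially bounded functions on all of $\RR^I$. It then passes to the spectrum, and finally adds unbounded functions as fractions. Only the middle step needs a hypothesis on an admissible family. Throughout this section, $\A$ is an Archimedean ordered $^*$-algebra.

\begin{lemma}\label{lem:baire}
If $a$ is admissible and $a_i$ is unbounded for at most countably many $i$, then $\gen a$ is isomorphic to a \Sus-subalgebra of $\Cont(G)$ for some topological space $G$. In particular, $\gen a$ has a character unless it is $\{0\}$.
\end{lemma}
\begin{proof}
Write $\B\coloneqq\gen a$ and let $Q$ be the set of finite products of elements $\Unit+a_i^2$. Each $q\in Q$ has a bounded inverse. So the products $bq$ with $b\in\B^\bd$ and $q\in Q$ form an intermediate $^*$-subalgebra of $\B$. It contains $a_i$, because $a_i^2(\Unit+a_i^2)^{-2}\le(\Unit+a_i^2)^{-1}\le\Unit$. Hence it equals $\B$.

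Let $b\mapsto\hat b$ be the Gelfand isomorphism $\B^\bd\to\Cont(K)$, with $K$ compact Hausdorff. Let $U_i\subseteq K$ be the open set on which the transform of $(\Unit+a_i^2)^{-1}$ is non-zero. This element is not a zero divisor, so $U_i$ is dense. If $a_i$ is bounded, then $U_i=K$. By Baire's theorem, $G\coloneqq\bigcap_iU_i$ is dense in $K$.

The formula $\rho(bq)\coloneqq\hat b|_G\big/\widehat{q^{-1}}|_G$ gives a well-defined injective unital $^*$-homomorphism $\rho\colon\B\to\Cont(G)$. Both $q$ and $q^{-1}=q\,q^{-2}$ are sums of squares of Hermitian elements. So for Hermitian $b$, the inequality $bq\ge0$ is equivalent to $b\ge0$, and by density of $G$ to $\rho(bq)\ge0$. Thus $\rho$ is an order embedding.
\end{proof}

\begin{theorem}\label{thm:exist}
A family $a=(a_i)_{i\in I}$ of Hermitian elements of $\A$ has a continuous calculus if and only if it is admissible. In this case there is exactly one unital $^*$-homomorphism
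\[
 \Phi_a\colon\Pol(\RR^I)\to\A\qquad\text{with}\qquad\Phi_a(\pr_i)=a_i\text{ for all }i\in I.
\]
Its image is $\gen a$. Every calculus $(Y,\J,\Psi)$ for $a$ satisfies
\begin{equation}\label{eq:compat}
 \Psi(f|_Y)=\Phi_a(f)\qquad\text{for all }f\in\Pol(\RR^I).
\end{equation}
\end{theorem}
\begin{proof}
The image of a calculus is a commutative \Sus-subalgebra by Lemma~\ref{lem:hom}, so admissibility is necessary. Two unital $^*$-homomorphisms $\Pol(\RR^I)\to\A$ agree on a \Sus-subalgebra, by Lemmas~\ref{lem:hom} and~\ref{lem:sub}. If they agree on all $\pr_i$, then they are equal by Theorem~\ref{thm:SW}. This gives uniqueness and \eqref{eq:compat}.

Let $a$ be admissible, and first let $I$ be countable. Regard $\gen a$ as a \Sus-subalgebra of $\Cont(G)$ by Lemma~\ref{lem:baire}, and put $\phi\coloneqq(a_i)_{i\in I}\colon G\to\RR^I$. The functions $f\in\Pol(\RR^I)$ with $f\circ\phi\in\gen a$ form a \Sus-subalgebra containing all $\pr_i$. By Theorem~\ref{thm:SW} it is all of $\Pol(\RR^I)$, so one can set $\Phi_a(f)\coloneqq f\circ\phi$.

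For general $I$, (T1) shows that $\Pol(\RR^I)$ is the directed union of the algebras $\Pol(\RR^J)$ with $J\subseteq I$ countable. The maps constructed on these are compatible by uniqueness, and together define $\Phi_a$. Its image lies in $\gen a$ and is a \Sus-subalgebra containing all $a_i$, so it is $\gen a$. The triple $(\RR^I,\Pol(\RR^I),\Phi_a)$ is a calculus for $a$.
\end{proof}

So $\Pol(\RR^I)$ is the free commutative \Sus-algebra on any set $I$ of Hermitian generators. Theorem~\ref{thm:exist} is thus a counterpart, for arbitrary families, of the results on finite tuples in \cite[Sec.~2 and Thm.~3.1]{ML}. The case $\A=\CC$ shows that every character of $\Pol(\RR^I)$ is the evaluation at a point.

\begin{proposition}\label{prop:spec}
For admissible $a$ and $x\in\RR^I$, the following are equivalent:
\begin{enumerate}
\item $x\in\spec(a)$.
\item $x$ is a common zero of $\ker\Phi_a$.
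\item There is a character $\chi$ of $\gen a$ with $\chi(a_i)=x_i$ for all $i$.
\item $x\in Y$ for every calculus $(Y,\J,\Psi)$ for $a$.
\end{enumerate}
In particular, a universal calculus for $a$ can only be defined on $\spec(a)$.
\end{proposition}
\begin{proof}
If $\Phi_a(\delta_{x,F})\ge\epsilon\Unit$ with $\epsilon>0$, then $(\delta_{x,F}-\epsilon\Unit)_-$ lies in $\ker\Phi_a$ by Lemma~\ref{lem:hom} and is non-zero at $x$. Conversely, if $g\in\ker\Phi_a$ and $g(x)\ne0$, then $g^*g+\delta_{x,F}$ is coercive for a suitable $F$, and so is its image $\Phi_a(\delta_{x,F})$. Thus the first two conditions are equivalent. The second is equivalent to the third by the description of the characters of $\Pol(\RR^I)$.

If $(Y,\J,\Psi)$ is a calculus with $x\notin Y$, then some $\delta_{x,F}|_Y$ is coercive, and so $x\notin\spec(a)$. Conversely, let $x\notin\spec(a)$. Choose $g\in\ker\Phi_a$ with $g\ge0$ and $g(x)>1$. Put $Y\coloneqq\{g\le1\}$ and $e\coloneqq(\Unit-g)_+$, so that $\Phi_a(e)=\Unit$. For $f\in\Pol(Y)$, let $\tilde f\in\Pol(\RR^I)$ be equal to $ef$ on $Y$ and to $0$ elsewhere. Since $\tilde f\tilde h=e\,\widetilde{fh}$, the map $\Psi(f)\coloneqq\Phi_a(\tilde f)$ is a unital $^*$-homomorphism. Also $\Psi(\pr_i)=\Phi_a(e\,\pr_i)=a_i$. So $(Y,\Pol(Y),\Psi)$ is a calculus with $x\notin Y$.
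\end{proof}

By Lemma~\ref{lem:hom}, the closed ideals of $\gen a$ correspond to the closed ideals of $\Pol(\RR^I)$ that contain $\ker\Phi_a$. Hence $\gen a$ is spatial if and only if
\begin{equation}\label{eq:spatial}
 \text{every proper closed ideal $\M\supseteq\ker\Phi_a$ of $\Pol(\RR^I)$ has a common zero.}
\end{equation}

\begin{proposition}\label{prop:countable}
If $a$ is admissible and $a_i$ is unbounded for at most countably many $i$, then $\gen a$ is spatial.
\end{proposition}
\begin{proof}
Let $\M$ be as in \eqref{eq:spatial}. By Proposition~\ref{prop:quot} and Theorem~\ref{thm:exist}, $\Pol(\RR^I)/\M$ is a non-zero \Sus-algebra generated by the classes $[\pr_i]$. If $a_i$ is bounded, then $\pr_i$ is congruent to a bounded function modulo $\ker\Phi_a$ by Lemma~\ref{lem:hom}, so $[\pr_i]$ is bounded. Lemma~\ref{lem:baire} now provides a character of the quotient, that is, a common zero of $\M$.
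\end{proof}

\begin{lemma}\label{lem:frac}
Let $X\subseteq\RR^I$ be closed and $\Gamma_0\colon\Cont(X)^\bd\to\A$ a unital $^*$-homomorphism. Then
\begin{equation}\label{eq:F}
 \F\coloneqq\set{f\in\Cont(X)}{\Gamma_0((\Unit+f^*f)^{-1})\text{ is invertible in }\A}
\end{equation}
is an intermediate $^*$-subalgebra of $\Cont(X)$. It contains every coercive $f$ for which $\Gamma_0(f^{-1})$ is invertible. The formula
\begin{equation}\label{eq:Gamma}
 \Gamma(f)\coloneqq\Gamma_0\big(f(\Unit+f^*f)^{-1}\big)\,\Gamma_0\big((\Unit+f^*f)^{-1}\big)^{-1}
\end{equation}
defines a morphism $\Gamma\colon\F\to\A$ that extends $\Gamma_0$.

Moreover, let $(Y,\J,\Psi)$ be a calculus for a family $a$, with $Y\supseteq X$ and $\Psi(g)=\Gamma_0(g|_X)$ for all $g\in\Cont(Y)^\bd$. Then $(X,\F,\Gamma)$ is a calculus for $a$ through which $(Y,\J,\Psi)$ factors.
\end{lemma}
\begin{proof}
Let $D$ be the set of those $h\in\Cont(X)^\bd$ with values in ${]0,\infty[}$ for which $\Gamma_0(h)$ is invertible. It contains $\Unit$ and is closed under products. So the fractions $g/h$ with $g\in\Cont(X)^\bd$ and $h\in D$ form an intermediate $^*$-subalgebra $\F_1$. On it, $\Gamma(g/h)\coloneqq\Gamma_0(g)\Gamma_0(h)^{-1}$ is a well-defined unital $^*$-homomorphism, hence a morphism.

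Every $f\in\F$ is such a fraction with $h=(\Unit+f^*f)^{-1}$. Conversely, if $f\in\F_1$, then $\Gamma(\Unit+f^*f)$ is an inverse of $\Gamma_0((\Unit+f^*f)^{-1})$. Thus $\F=\F_1$, and the first assertions follow.

For $f\in\J$ put $h\coloneqq(\Unit+f^*f)^{-1}$. Then $\Gamma_0(h|_X)=\Psi(h)$ is invertible. So $f|_X\in\F$ and $\Gamma(f|_X)=\Psi(fh)\Psi(h)^{-1}=\Psi(f)$. This applies in particular to $f=\pr_i$.
\end{proof}

Taking $X=\RR^I$ and using \eqref{eq:compat}, one sees that every admissible family has a largest calculus among those defined on $\RR^I$. The next theorem takes all closed subsets into account.

\begin{theorem}\label{thm:main}
Let $a=(a_i)_{i\in I}$ be an admissible family in an Archimedean ordered $^*$-algebra $\A$, for example any commuting Hermitian family in a \Sus-algebra. Assume that $\gen a$ is spatial or that $\spec(a)=\RR^I$. The first alternative holds whenever $a_i$ is unbounded for at most countably many $i$.

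Then the universal continuous calculus $(\spec(a),\F(a),\Gamma_a)$ exists. Every bounded continuous function on $\spec(a)$ is the restriction of some $g\in\Cont(\RR^I)^\bd$, and $\F(a)$ and $\Gamma_a$ are given by \eqref{eq:F} and \eqref{eq:Gamma} with
\begin{equation}\label{eq:Gamma0}
 \Gamma_0\big(g|_{\spec(a)}\big)=\Phi_a(g).
\end{equation}
The map $\Gamma_a$ is an order embedding into $\set{a_i}{i\in I}''$. A coercive $f\in\Cont(\spec(a))$ belongs to $\F(a)$ whenever $\Gamma_a(f^{-1})$ is invertible in $\A$.
\end{theorem}
\begin{proof}
The assertion about countably many unbounded members is Proposition~\ref{prop:countable}. Write $X\coloneqq\spec(a)$. We first establish two properties:
\begin{itemize}
\item[(A)] Every element of $\Cont(X)^\bd$ extends to an element of $\Cont(\RR^I)^\bd$.
\item[(B)] For every closed $Z\subseteq\RR^I$ disjoint from $X$, there is $g\in\ker\Phi_a$ with $0\le g\le\Unit$ and $g|_Z=\Unit$.
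\end{itemize}
Both are trivial if $X=\RR^I$, so let $\gen a$ be spatial. Consider closed sets $Z_0,Z_1\subseteq\RR^I$ with $Z_0\cap Z_1\cap X=\emptyset$. The ideal $\ker\Phi_a+\V_{Z_0}+\V_{Z_1}$ is closed by Proposition~\ref{prop:quot} and has no common zero by Proposition~\ref{prop:spec}. So \eqref{eq:spatial} gives
\[
 \Unit=h+g_0+g_1\qquad\text{with }h\in\ker\Phi_a,\ g_0\in\V_{Z_0},\ g_1\in\V_{Z_1}.
\]
If $Z_0$ and $Z_1$ are disjoint closed subsets of $X$, then $g_0$ is $0$ on $Z_0$ and $1$ on $Z_1$. So (A) follows from (T3). For $Z_0=Z_1=Z$ one obtains (B) with $g\coloneqq\min\{\abs h,1\}$, by Lemma~\ref{lem:solid}.

Next, let $(Y,\J,\Psi)$ be any calculus for $a$. Then $Y\supseteq X$ by Proposition~\ref{prop:spec}. We claim that
\begin{equation}\label{eq:vanish}
 f\in\J\text{ and }f|_X=0\quad\Longrightarrow\quad\Psi(f)=0 .
\end{equation}
Given $\epsilon>0$, apply (B) to $Z\coloneqq\set{y\in Y}{\abs{f(y)}\ge\epsilon}$. Then $\Psi(g|_Y)=0$ by \eqref{eq:compat}, and $\abs{f\,(\Unit-g|_Y)}\le\epsilon$. Hence $\norm{\Psi(f)}\le\epsilon$, which proves \eqref{eq:vanish}.

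By (A), and by \eqref{eq:vanish} for the calculus $\Phi_a$, formula \eqref{eq:Gamma0} defines a unital $^*$-homomorphism $\Gamma_0\colon\Cont(X)^\bd\to\A$. Let $(Y,\J,\Psi)$ again be arbitrary. For $f\in\Cont(Y)^\bd$, choose $g\in\Cont(\RR^I)^\bd$ with $g|_X=f|_X$. Then \eqref{eq:vanish} and \eqref{eq:compat} give
\[
 \Psi(f)=\Psi(g|_Y)=\Phi_a(g)=\Gamma_0(f|_X).
\]
Lemma~\ref{lem:frac} now shows that $(X,\F,\Gamma)$ is the universal calculus, and gives the statement on coercive functions.

As $\ker\Phi_a$ vanishes on $X$, the map $\Gamma_0$ is injective. By \eqref{eq:Gamma} so is $\Gamma$, which is therefore an order embedding by Lemma~\ref{lem:hom}. Finally, the bicommutant contains $\gen a$ and is closed under those inverses that exist in $\A$, so it contains the image of $\Gamma$.
\end{proof}

Together with Theorem~\ref{thm:exist}, this settles the countable case:

\begin{corollary}\label{cor:countable}
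For a countable family of Hermitian elements of an Archimedean ordered $^*$-algebra, the following are equivalent: it has a universal continuous calculus; it has some continuous calculus; it lies in a commutative \Sus-subalgebra.
\end{corollary}

This is useful even for a single Hermitian element $b$ of a \Sus-algebra. Suppose that $b-r\Unit$ is invertible for every rational $r$. On the spectrum of the countable family consisting of $b$ and these inverses, the coordinate belonging to $b$ takes only irrational values, by Proposition~\ref{prop:spec}. So every bounded continuous function on $\RR\setminus\mathbb Q$ can be applied to $b$.

\begin{example}
Without the Archimedean property, even one element can have calculi but no universal one. Let $\mathbb K$ be the ultrapower of $\RR$ along a free ultrafilter on $\NN$, and let $t\in\mathbb K$ be the class of $(n)_{n\in\NN}$. Every real function $f$ on $\RR$ has a value $f(t)\in\mathbb K$. As $\mathrm e^{-t^2}$ is transcendental over $\RR(t)$, there is a derivation $\partial$ of $\mathbb K$ that vanishes on $\RR(t)$ and satisfies $\partial(\mathrm e^{-t^2})=1$.

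Order $\mathbb K[\eta]/(\eta^2)$ lexicographically, with $\eta$ positive and infinitesimal over $\mathbb K$, and let $\A$ be its complexification. Then $f\mapsto f(t)$ and $f\mapsto f(t)+\eta\,\partial(f(t))$ extend to two different calculi $\Pol(\RR)\to\A$ for $t$. They cannot factor through a common one.
\end{example}

\section{Calculi for Families -- Obstructions}\label{sec:obs}

In this section, $a=(a_i)_{i\in I}$ is admissible, $\B\coloneqq\gen a$ and $X\coloneqq\spec(a)$. The first step shows that property (B) in the proof of Theorem~\ref{thm:main} is indispensable.

\begin{lemma}\label{lem:extension}
Suppose that there is a closed set $Z\subseteq\RR^I$, disjoint from $X$, such that no $g\in\ker\Phi_a$ satisfies $\abs g\ge1$ on all of $Z$. Then $\B$ is a \Sus-subalgebra of a commutative \Sus-algebra in which $a$ has no universal calculus.
\end{lemma}
\begin{proof}
Let $\W$ consist of all $f\in\Pol(Z)$ with $\abs f\le g|_Z$ for some positive $g\in\ker\Phi_a$. This is an ideal, because every element of $\Pol(Z)$ is dominated by a positive polynomial. It is proper by assumption.

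It is also closed. Indeed, let $f_n\in\W$ converge to $f$, with $\norm{f_{n+1}-f_n}\le2^{-n}$. Choose positive $g_n\in\ker\Phi_a$ with $\abs{f_{n+1}-f_n}\le g_n|_Z$. Then $g\coloneqq\sum_n\min\{g_n,2^{-n}\}$ lies in $\ker\Phi_a$ and $\abs{f-f_1}\le g|_Z$, so $f\in\W$.

By Proposition~\ref{prop:quot}, $\mathcal D\coloneqq\Pol(Z)/\W$ is a non-zero commutative \Sus-algebra. The unital $^*$-homomorphism $\theta\colon\B\to\mathcal D$, $\Phi_a(f)\mapsto[f|_Z]$, is well-defined. It is positive, because positive elements of $\B$ have positive preimages by Lemma~\ref{lem:hom}. So $b\mapsto(b,\theta(b))$ identifies $\B$ with a \Sus-subalgebra of the \Sus-algebra $\B\times\mathcal D$.

Assume that $a$ has a universal calculus $\Gamma$ in $\B\times\mathcal D$. It is defined on $X$ by Proposition~\ref{prop:spec}. Let $\Gamma_1$ be its first component. Then
\[
 \Psi\colon\Pol(X\cup Z)\to\B\times\mathcal D,\qquad\Psi(f)\coloneqq\big(\Gamma_1(f|_X),[f|_Z]\big)
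\]
is another calculus for $a$. The indicator function of $Z$ is continuous on $X\cup Z$ and vanishes on $X$, but $\Psi$ maps it to $(0,\Unit)\neq0$. So $\Psi$ does not factor through $\Gamma$, a contradiction.
\end{proof}

It remains to find such a set $Z$ whenever the hypothesis of Theorem~\ref{thm:main} fails. For a closed ideal $\M$ of $\Pol(\RR^I)$ and $S\subseteq I$, let $\Sigma_\M(S)\subseteq\RR^I$ be the set of common zeros of $\M\cap\Pol(\RR^S)$. This closed set depends only on $S$, and it shrinks when $\M$ or $S$ grows.

Apply Proposition~\ref{prop:spec} to the family $([\pr_i])_{i\in S}$ in $\Pol(\RR^I)/\M$. It shows that $x\in\Sigma_\M(S)$ if and only if $[\delta_{x,F}]$ is coercive for no finite $F\subseteq S$. Together with Lemma~\ref{lem:baire}, it yields:
\begin{itemize}
\item[(S1)] $\Sigma_\M(S)$ is the intersection of the sets $\Sigma_\M(F)$ with $F\subseteq S$ finite.
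\item[(S2)] $\Sigma_\M(S)\ne\emptyset$ if $\M$ is proper and $S$ is countable.
\end{itemize}

\begin{lemma}\label{lem:boundary}
Assume that $\B$ is not spatial and that $X\ne\RR^I$. Then there are a countable $J\subseteq I$, an open $W\subseteq\RR^J$ and a proper closed ideal $\M_0\supseteq\ker\Phi_a$ of $\Pol(\RR^I)$ such that
\[
 (W\times\RR^{I\setminus J})\cap X=\emptyset,\qquad
 \Sigma_{\M_0}(I)=\emptyset,\qquad
 \Sigma_{\M_0}(J)\subseteq\overline W\times\RR^{I\setminus J}.
\]
\end{lemma}
\begin{proof}
Take a maximal collection of pairwise disjoint non-empty basic open subsets of $\RR^I\setminus X$. It is countable by (T1). So its union is $W\times\RR^{I\setminus J}$ for a countable $J$ and a non-empty open $W\subseteq\RR^J$. By maximality,
\[
 (\RR^J\setminus\overline W)\times\RR^{I\setminus J}\subseteq X .
\]
If $\overline W=\RR^J$, then any ideal $\M_0$ violating \eqref{eq:spatial} has the required properties.

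Otherwise $\overline W$ has a boundary point $p$, because $\RR^J$ is connected. As $X$ is closed, it contains $\{p\}\times\RR^{I\setminus J}$. The set $I$ is uncountable by Proposition~\ref{prop:countable}. So by (T2) there are disjoint closed sets $Z_0,Z_1\subseteq\{p\}\times\RR^{I\setminus J}$ that have no disjoint neighbourhoods.

The ideal $\M_0\coloneqq\V_{Z_0}+\V_{Z_1}$ is closed and has no common zero. It contains $\ker\Phi_a$, since $Z_0\subseteq X$. It is proper, since a decomposition of $\Unit$ would separate $Z_0$ from $Z_1$ by a continuous function. Finally, it contains all functions in $\Pol(\RR^J)$ that vanish at $p$, so $\Sigma_{\M_0}(J)\subseteq\{p\}\times\RR^{I\setminus J}$.
\end{proof}

\begin{lemma}\label{lem:minimal}
Let $\M_0$ be a proper closed ideal of $\Pol(\RR^I)$ with $\Sigma_{\M_0}(I)=\emptyset$. Then there are a proper closed ideal $\M\supseteq\M_0$ and a set $S\subseteq I$ of uncountable cardinality $\kappa$ such that $\Sigma_\M(S)=\emptyset$ and the following holds. For every $g\in\M$ there is an open set $V\subseteq\{\abs g<1\}$ that depends only on a finite set and meets $\Sigma_\M(T)$ for every $T\subseteq I$ with $\abs T<\kappa$.
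\end{lemma}
\begin{proof}
Among all pairs of a proper closed ideal $\M\supseteq\M_0$ and a set $S$ with $\Sigma_\M(S)=\emptyset$, choose one for which $\kappa\coloneqq\abs S$ is minimal. By (S2), $\kappa$ is uncountable.

A given $g\in\M$ depends only on a countable set $T_0$. Pick $y\in\Sigma_\M(T_0)$, so that $g(y)=0$. There are a finite $F\subseteq T_0$ and $\epsilon>0$ such that $\abs g<1$ on $V\coloneqq\{\delta_{y,F}<2\epsilon\}$. Put $C\coloneqq\{\delta_{y,F}\le\epsilon\}$ and consider the closed ideal $\M_1\coloneqq\M+\V_C$.

This ideal is proper. Otherwise some $h\in\M$ would equal $1$ on $C$. Then $h^*h+\delta_{y,F}$ would be coercive, and so would be $[\delta_{y,F}]$ in $\Pol(\RR^I)/\M$, contrary to $y\in\Sigma_\M(T_0)$.

If $\abs T<\kappa$, then minimality of $\kappa$ gives $\Sigma_{\M_1}(T\cup F)\ne\emptyset$. This set lies in $\Sigma_\M(T)$. It also lies in $C\subseteq V$, because $(\delta_{y,F}-\epsilon\Unit)_+\in\M_1\cap\Pol(\RR^F)$.
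\end{proof}

The sets $E_n$ in the next proof are separated by making many coordinates equal to $n$, a device that goes back to \cite{Stone}.

\begin{proposition}\label{prop:Z}
If $\B$ is not spatial and $X\ne\RR^I$, then there is a set $Z$ as in Lemma~\ref{lem:extension}.
\end{proposition}
\begin{proof}
Choose $J$, $W$ and $\M_0$ by Lemma~\ref{lem:boundary}, and then $\M$, $S$ and $\kappa$ by Lemma~\ref{lem:minimal}. Write $\Sigma\coloneqq\Sigma_\M$. Replacing $S$ by $S\cup J$, we may assume $J\subseteq S$. Enumerate $S\setminus J$ without repetitions as $(i_\alpha)_{\alpha<\kappa}$, and put
\[
 S_\alpha\coloneqq J\cup\set{i_\beta}{\beta<\alpha}\qquad\text{for }\alpha<\kappa .
\]
Then $\abs{S_\alpha}<\kappa$, and every finite subset of $S$ lies in some $S_\alpha$.

Fix a metric $\dist$ for the topology of $\RR^J$. For $n\in\NN$, let $D_n$ be a maximal subset of $W$ whose points have mutual distances at least $1/n$. Then $D_n$ is closed in $\RR^J$, and every point of $\overline W$ has distance less than $2/n$ from some point of $D_n$. For $z,w\in\RR^I$, write $z\sim_nw$ if $z$ and $w$ agree outside $J$ and $\dist(z|_J,w|_J)<2/n$.

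Let $E_n$ be the set of all $z\in D_n\times\RR^{I\setminus J}$ for which there are $\alpha<\kappa$ and $w\in\Sigma(S_\alpha)$ with
\begin{equation}\label{eq:En}
 z\sim_nw\qquad\text{and}\qquad z_i=n\text{ for all }i\in S\setminus S_\alpha .
\end{equation}
We show that $Z\coloneqq\bigcup_n\overline{E_n}$ has the required properties. It lies in $W\times\RR^{I\setminus J}$, so it is disjoint from $X$.

To see that $Z$ is closed, it suffices to check that the sequence $(E_n)$ is locally finite. Let $x\in\RR^I$. As $\Sigma(S)=\emptyset$, (S1) gives $\beta<\kappa$ with $x\notin\Sigma(S_\beta)$. Since $\Sigma(S_\beta)$ is closed, there are a neighbourhood $U$ of $x$ and $m\in\NN$ such that every $z\in U$ satisfies
\[
 z_{i_\beta}<m\qquad\text{and}\qquad w\notin\Sigma(S_\beta)\text{ whenever }z\sim_mw .
\]
Suppose that $z\in U\cap E_n$ for some $n\ge m$, with $\alpha$ and $w$ as in \eqref{eq:En}. Then $w\in\Sigma(S_\alpha)\setminus\Sigma(S_\beta)$, which forces $\alpha<\beta$. So $i_\beta\notin S_\alpha$ and $z_{i_\beta}=n\ge m$, a contradiction.

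Finally, let $g\in\ker\Phi_a\subseteq\M$. Take $V$ from Lemma~\ref{lem:minimal}, depending only on the finite set $F$. Choose $\alpha<\kappa$ with $F\cap S\subseteq S_\alpha$, and then $v\in V\cap\Sigma(S_\alpha)$. As $\Sigma(S_\alpha)\subseteq\Sigma_{\M_0}(J)$, one has $v|_J\in\overline W$.

Let $w^{(n)}$ arise from $v$ by replacing all coordinates in $S\setminus S_\alpha$ with $n$. Then $w^{(n)}\in\Sigma(S_\alpha)$, and $w^{(n)}$ agrees with $v$ on $F\cup J$. Choose $z^{(n)}\sim_nw^{(n)}$ with $z^{(n)}|_J\in D_n$. Then $z^{(n)}\in E_n\subseteq Z$ and $z^{(n)}|_F\to v|_F$. For large $n$ this gives $z^{(n)}\in V$, and so $\abs{g(z^{(n)})}<1$.
\end{proof}

\begin{theorem}\label{thm:exact}
Let $a=(a_i)_{i\in I}$ be a family of pairwise commuting Hermitian elements of a \Sus-algebra. Then the following are equivalent:
\begin{enumerate}
\item The family $a$ has a universal continuous calculus in every Archimedean ordered $^*$-algebra that contains $\gen a$ as a \Sus-subalgebra.
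\item The family $a$ has a universal continuous calculus in every commutative \Sus-algebra that contains $\gen a$ as a \Sus-subalgebra.
\item The algebra $\gen a$ is spatial, or $\spec(a)=\RR^I$.
\end{enumerate}
\end{theorem}
\begin{proof}
The first condition clearly implies the second. The second implies the third by Proposition~\ref{prop:Z} and Lemma~\ref{lem:extension}. The third implies the first by Theorem~\ref{thm:main}.
\end{proof}

\begin{corollary}\label{cor:sharp}
A set $I$ is countable if and only if every commuting Hermitian family indexed by $I$, in every \Sus-algebra, has a universal continuous calculus.
\end{corollary}
\begin{proof}
For countable $I$ apply Corollary~\ref{cor:countable}. If $I$ is uncountable, fix $j\in I$ and put $L\coloneqq I\setminus\{j\}$. By (T2), there are disjoint closed sets $Z_0,Z_1\subseteq\RR^L$ without disjoint neighbourhoods. Then $\V_{Z_0}+\V_{Z_1}$ is a proper closed ideal without common zero, so $\Pol(\RR^L)$ is not spatial. This algebra is generated by the family with $a_j\coloneqq0$ and $a_i\coloneqq\pr_i$ for $i\in L$, whose spectrum is $\{0\}\times\RR^L\ne\RR^I$. Now apply Theorem~\ref{thm:exact}.
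\end{proof}

The proof also shows that the alternative $\spec(a)=\RR^I$ cannot be omitted from Theorem~\ref{thm:exact}. The coordinate functions on $\RR^L$ satisfy it, although they generate a non-spatial algebra.

\section{Representations by Continuous Functions}\label{sec:rep}

Theorem~\ref{thm:exact} fixes the family and lets the surrounding algebra vary. The opposite question also has a complete answer.

\begin{theorem}\label{thm:algebras}
For a \Sus-algebra $\A$, the following are equivalent:
\begin{enumerate}
\item Every family of pairwise commuting Hermitian elements of $\A$ has a universal continuous calculus in $\A$.
\item Every maximal commutative $^*$-subalgebra of $\A$ is isomorphic, as an ordered $^*$-algebra, to an intermediate $^*$-subalgebra of $\Cont(T)$ for some topological space $T$.
\end{enumerate}
\end{theorem}
\begin{proof}
A maximal commutative $^*$-subalgebra equals its commutant, so it is a \Sus-subalgebra by Lemma~\ref{lem:sub}. We also need a local estimate. Let $(Y,\J,\Psi)$ be a calculus for a family $a$, and let $f\in\J$, $x\in Y$ and $\epsilon>0$. By \eqref{eq:compat} and continuity of $f$,
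\begin{equation}\label{eq:local}
 \norm{\Phi_a(e)\,(\Psi(f)-f(x)\Unit)}\le\epsilon
\end{equation}
for every continuous $e\colon\RR^I\to[0,1]$ supported in a sufficiently small neighbourhood of $x$. Below, $e$ is always chosen with $e(x)=1$.

Assume the first condition, and let $a$ list all Hermitian elements of a maximal commutative $^*$-subalgebra $\B$. Then $\gen a=\B$. The image of the universal calculus $(\spec(a),\F,\Gamma)$ is commutative and contains $\B$, so it equals $\B$. For $x\in\spec(a)$, Proposition~\ref{prop:spec} gives a character $\chi$ of $\B$ such that $\chi\circ\Phi_a$ is the evaluation at $x$. It is positive by Lemma~\ref{lem:hom}. Applying $\chi$ in \eqref{eq:local} shows that $\chi(\Gamma(f))=f(x)$ for all $f\in\F$. So $\Gamma$ is injective, and hence an isomorphism onto $\B$.

Assume the second condition, let $a$ be a commuting Hermitian family, and put $X\coloneqq\spec(a)$. Choose a maximal commutative $^*$-subalgebra containing $a$ and regard it as an intermediate $^*$-subalgebra of $\Cont(T)$. The continuous map $\phi\coloneqq(a_i)_{i\in I}\colon T\to\RR^I$ takes values in $X$. So $f\mapsto f\circ\phi$ is a calculus for $a$ with domain $\Pol(X)$. Let $\Gamma_0$ be its restriction to $\Cont(X)^\bd$.

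By Lemma~\ref{lem:frac}, it suffices to show that $d\coloneqq\Psi(f)-\Gamma_0(f|_X)$ vanishes for every calculus $(Y,\J,\Psi)$ for $a$ and every real $f\in\Cont(Y)^\bd$. The element $d$ is Hermitian and commutes with all $a_i$. So some maximal commutative $^*$-subalgebra contains both $d$ and $\gen a$. Represent this subalgebra by continuous functions, and let $\chi$ be any point evaluation.

Then $x\coloneqq(\chi(a_i))_{i\in I}$ lies in $X$, and $\chi\circ\Phi_a$ is the evaluation at $x$. Using \eqref{eq:local} for both calculi gives $\norm{\Phi_a(e)\,d}\le2\epsilon$, and so $\abs{\chi(d)}\le2\epsilon$. As $\epsilon$ and $\chi$ were arbitrary, $d=0$.
\end{proof}

The representation theorem \cite[Thm.~6.2]{Sch} describes algebras of functions on closed subsets of $\RR^N$ by means of a proper element and a condition on fractions. The last result admits all closed subsets of $\RR^\NN$, which up to homeomorphism are all Polish spaces. It needs no properness condition.

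\begin{theorem}\label{thm:rep}
Let $a$ be a countable family of Hermitian elements of a commutative \Sus-algebra $\A$. Then $\Gamma_a\colon\F(a)\to\A$ is an isomorphism if and only if $\A^\bd\subseteq\gen a$.

Consequently, $\A^\bd$ lies in a countably generated \Sus-subalgebra if and only if, for some closed $X\subseteq\RR^\NN$, the algebra $\A$ is isomorphic to an intermediate $^*$-subalgebra of $\Cont(X)$ containing the coordinate functions.
\end{theorem}
\begin{proof}
Put $X\coloneqq\spec(a)$. As $\Gamma_a$ is an order embedding, a bounded element of its image comes from a bounded function, and so lies in $\gen a$ by \eqref{eq:Gamma0}. This proves necessity.

Conversely, let $\A^\bd\subseteq\gen a$, so that $\A^\bd=\Gamma_a(\Cont(X)^\bd)$. Given $b\in\A$, put $c\coloneqq\Unit+b^*b$. Then $bc^{-1}=\Gamma_a(g)$ and $c^{-1}=\Gamma_a(h)$, with $g$ bounded and $0\le h\le\Unit$. If $h$ has no zero, then $h^{-1}\in\F(a)$ by Theorem~\ref{thm:main}, and $b=\Gamma_a(gh^{-1})$ as required.

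Suppose that $h(x)=0$. Since $\Gamma_a(h)$ is invertible, $h$ is not a zero divisor in $\Cont(X)^\bd$. So $\{h>0\}$ is dense in the metrizable space $X$. Choose $x_n\to x$ such that $t_n\coloneqq h(x_n)$ decreases strictly to $0$. Choose a continuous $\psi\colon[0,1]\to\RR$ with $\abs{\psi(t)}\le t$ and $\psi(t_n)=(-1)^nt_n$. Then
\[
 \big(c\,\Gamma_a(\psi\circ h)\big)^2\le c\,\Gamma_a(h^2)\,c=\Unit ,
\]
so $c\,\Gamma_a(\psi\circ h)=\Gamma_a(u)$ for some $u\in\Cont(X)^\bd$. Injectivity of $\Gamma_a$ gives $\psi\circ h=hu$. Hence $u(x_n)=(-1)^n$, contradicting the continuity of $u$ at $x$. Thus $\Gamma_a$ is surjective.

This also proves one direction of the second assertion. For the other, let $\A$ be an intermediate $^*$-subalgebra of $\Cont(X)$ containing the coordinate functions. By Theorem~\ref{thm:exist}, these generate the algebra of all restrictions of elements of $\Pol(\RR^\NN)$. By Tietze's theorem, it contains $\Cont(X)^\bd$.
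\end{proof}

\end{document}
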